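# The Fréchet Distance in Complexes via a Path and a Cut

Claude

*Autonomous unpublished manuscript*

**Abstract.** Har-Peled and Raichel showed that curves of minimum Fréchet distance, joining prescribed vertices in two simplicial complexes of size $n$, can be computed in $O(n^2)$ time. They extended this to $O(n^k)$ time for $k$ complexes and any cost that is convex on each product cell. We give a short proof of the general theorem. Rather than tracing a competing motion through the cells, we exhibit one set that every motion must cross. The argument applies to all continuous motions and needs no general position assumption.

As an application, we also simplify their near linear time approximation of the mean curve of $c$-packed curves.

## 1 Introduction

A person and a dog each follow a curve, and the Fréchet distance is the shortest leash with which they can complete the walk. If each may instead roam a region, the curves become part of the solution. With more agents and other costs, this becomes a general problem of coordinated motion. This paper gives a short, complete proof that the problem can be solved in time linear in the size of the configuration space.

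**Previous Work.** Alt and Godau [AG95] reduced the weak Fréchet distance of two polygonal curves to a bottleneck path problem in a graph. Har-Peled and Raichel [HR14, Theorems 3.4 and 3.6] extended the reduction to products of complexes, obtaining the bounds above. They prove optimality by recording the sequence of cells that a competing motion visits and turning it into a path in the graph. For this, each curve comes with a finite itinerary of simplices, and the agents are assumed never to change simplices simultaneously. The proof is written for two complexes, and the general case is argued by analogy.

Theirs is the simplest earlier proof of the theorem that we know. The same tracing method is used in the recent work of Blank *et al.* [BDHR26] on two $c$-packed curves.

**Our Contribution.** We prove the theorem directly for $k$ complexes. Let $\delta$ be the bottleneck value of the graph. Split the cells according to whether they can be reached from the start below level $\delta$. The two classes form two closed sets that cover the configuration space. Every motion meets their intersection, and there the cost is at least $\delta$.

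This makes the whole correctness proof two short paragraphs (Lemma 3.1). It dispenses with:

- (A) simplicial paths, product cell paths and the free space;
- (B) the translation of a continuous motion into a path in a graph;
- (C) the assumptions that cell changes are finite in number and not simultaneous.

The algorithm is essentially that of [HR14], and the simplification is in its analysis. The median-and-contract subroutine goes back to Camerini [Cam78]. We prove it in a form that returns only a number, so no contraction has to be undone. The only nontrivial result quoted is linear time selection.

The duality of bottleneck paths and cuts in graphs is due to Edmonds and Fulkerson [EF70]. Cuts through the planar free space diagram have been used to certify lower bounds for two curves [BOS19, BKN19]. Our connectedness step is the most elementary case of the nerve theorem.

**Organization.** Section 2 gives the definitions and the subroutine, and Section 3 proves the theorem. Section 4, which is not needed for that proof, treats the mean curve of $c$-packed curves.

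## 2 Preliminaries

We work in the real RAM model, with $k$ and $d$ constant.

### 2.1 Complexes and Their Products

A ***complex*** is a finite, connected abstract simplicial complex whose vertices lie in $\mathbb R^d$ and whose simplices have at most $d+1$ vertices. Its size is its number of simplices.

A complex may cross itself in $\mathbb R^d$, and an agent may not switch branches at a crossing. We therefore identify a point of a complex with its barycentric coordinates. These are nonnegative weights $\lambda_v$ on the vertices that sum to one and are supported on a simplex. The point is located at $\sum_v\lambda_v v\in\mathbb R^d$. In these coordinates each simplex is a compact convex set, and two simplices that meet do so in a common face.

For complexes $\mathcal C_1,\dots,\mathcal C_k$, let $X=\mathcal C_1\times\dots\times\mathcal C_k$. A ***cell*** is a product of $k$ simplices, one from each complex. Intersections of cells are taken factor by factor, so:

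> $(\ast)$ The cells are finitely many closed convex sets that cover $X$, and a nonempty intersection of two cells is a cell.

### 2.2 Motions and the Fréchet Distance

We are given tuples $s=(s_1,\dots,s_k)$ and $t=(t_1,\dots,t_k)$ of start and end vertices. Each is a one-point cell. We assume $s\ne t$, since otherwise standing still is optimal.

We are also given a function $f:X\to\mathbb R$ that is convex on each cell. As in [HR14], we assume that a point minimizing $f$ over a cell, and its value, can be computed in constant time.

A ***motion*** is a continuous map $\gamma:[0,1]\to X$ from $s$ to $t$. Its ***cost*** is $\sup_\tau f(\gamma(\tau))$. The coordinates of a motion are $k$ parameterized curves, one in each complex. Conversely, any such curves, composed with continuous reparameterizations fixing $0$ and $1$, form a motion. (The curves allowed in [HR14] are continuous in our sense. On either side of any instant they stay for a while in one affinely independent simplex, where barycentric coordinates depend continuously on location.)

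For $k=2$, let $f$ be the distance between the two locations. The ***weak Fréchet distance*** of two curves is the infimum of the cost over all their reparameterizations. The ***Fréchet distance*** is the infimum over the increasing ones.

### 2.3 The Bottleneck Value

In an undirected multigraph with edge weights, the ***bottleneck value*** of two vertices $s\neq t$ is the least $\delta$ such that the edges of weight at most $\delta$ connect $s$ to $t$. We use the fact that the $\lfloor m/2\rfloor$ smallest of $m$ numbers can be found deterministically in $O(m)$ time [BFPRT73].

**Lemma 2.1.** *Given $m$ weighted edges, on $O(m)$ vertices, that connect $s$ to $t\neq s$, the bottleneck value can be computed in $O(m)$ time.*

*Proof.* If $m=1$, return the only weight. Otherwise, split the edges into the $\lfloor m/2\rfloor$ lightest ones, $L$, and the rest, $H$, breaking ties arbitrarily. Compute the connected components formed by $L$.

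If $L$ connects $s$ to $t$, recurse on $L$. This is correct because a path that uses $H$ is no better than a path in $L$.

Otherwise, replace every vertex by its component and recurse on $H$. This is correct because every $st$ path uses $H$, so adding or removing edges of $L$ does not change its maximum weight.

In both cases we keep, and renumber, only the endpoints of the surviving edges. The running time satisfies $T(m)\le T(\lceil m/2\rceil)+O(m)$, so it is $O(m)$. ∎

## 3 Computing an Optimal Motion

### 3.1 Algorithm

1. For each cell $\Delta$, compute a point $p(\Delta)$ minimizing $f$ on $\Delta$, and set $w(\Delta)=f(p(\Delta))$.
2. Build the ***cell graph***. Its vertices are the cells, and each pair $\Psi\subsetneq\Delta$ is joined by an edge of weight $w(\Psi)$.
3. Compute the bottleneck value $\delta$ of $s$ and $t$ by Lemma 2.1.
4. By breadth-first search on the edges of weight at most $\delta$, find a path $s=\Delta_0,\dots,\Delta_r=t$. Return the polygonal curve $p(\Delta_0)\,p(\Delta_1)\cdots p(\Delta_r)$.

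The cell graph does connect $s$ to $t$, since the agents can walk along the edges of their complexes one agent at a time.

### 3.2 Analysis

#### 3.2.1 Correctness

**Lemma 3.1.** *The output is a motion of cost at most $\delta$, and every motion has cost at least $\delta$.*

*Proof. The path.* Each segment of the output joins $p(\Psi)$ and $p(\Delta)$, for some cells $\Psi\subsetneq\Delta$ with $w(\Psi)\le\delta$. Both endpoints lie in $\Delta$, and $w(\Delta)\le w(\Psi)$. By convexity, the segment lies in $\Delta$ and $f\le\delta$ along it.

*The cut.* Call a cell *near* if it can be reached from $s$ by edges of weight less than $\delta$, and *far* otherwise. Then $s$ is near and $t$ is far. The union of the near cells and the union of the far cells are closed sets that cover $X$. Since $[0,1]$ is connected, every motion passes through a point $x$ that lies in both a near cell $\Delta$ and a far cell $\Delta'$. By $(\ast)$, $\Psi=\Delta\cap\Delta'$ is a cell. Each of $\Delta$ and $\Delta'$ either equals $\Psi$ or is joined to it by an edge of weight $w(\Psi)$. If $w(\Psi)<\delta$, then $\Delta'$ would be near. Hence $f(x)\ge w(\Psi)\ge\delta$. ∎

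#### 3.2.2 Running Time

Suppose each complex has size at most $n$. There are at most $n^k$ cells, and we store them in an array indexed by tuples of simplices. Each cell contains at most $2^{k(d+1)}=O(1)$ cells, which are listed by choosing a face of each factor. The cell graph therefore has size $O(n^k)$, and each of the four steps takes $O(n^k)$ time. This proves the main theorem.

**Theorem 3.2.** *Let $\mathcal C_1,\dots,\mathcal C_k$ be complexes of size at most $n$, with vertices $s_i,t_i\in\mathcal C_i$. Let $f$ be convex on each cell of their product. In $O(n^k)$ deterministic time one can compute parameterized curves $\pi_i$ in $\mathcal C_i$, from $s_i$ to $t_i$, that minimize*
$$\sup_{\tau\in[0,1]} f\bigl(\pi_1(\tau),\dots,\pi_k(\tau)\bigr)$$
*over all choices of curves and reparameterizations.*

**Corollary 3.3.** *Given two complexes of size at most $n$, with start and end vertices in each, one can compute in $O(n^2)$ time two curves joining these vertices that have minimum Fréchet distance. The same curves minimize the weak Fréchet distance.*

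*Proof.* The distance between the two locations is the norm of a linear function of the coordinates, so it is convex on each cell. By Lemma 3.1, any two curves have cost at least $\delta$ under any reparameterizations. The output has cost $\delta$ under the identity reparameterizations.

It remains to check that the distance can be minimized over a cell in constant time. Take a minimizer that lies in a face of least possible dimension. It is in the relative interior of that face, so it minimizes the squared distance over the face's affine hull. It is the only such point, as a line of minimizers would reach a smaller face. So it suffices to solve one linear least-squares problem per face, and keep the best unique solution that lies in its face. ∎

**Remark 3.4.** The proof does not use continuity of $f$. Convexity is used only to bound $f$ on a segment by the larger of its endpoint values. Theorem 3.2 thus holds whenever $f$ is quasiconvex on each cell.

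**Remark 3.5.** Every proof of Theorem 3.2 must contain a linear time bottleneck algorithm. To see this, take $k=1$, embed a weighted graph in $\mathbb R^3$, and subdivide each edge. Let $f$ equal the edge's weight at its midpoint and the least weight in the graph at the original vertices, and extend it linearly. The optimal cost is then the bottleneck value of the graph.

## 4 Application: The Mean Curve of $c$-packed Curves

A curve is ***$c$-packed*** if its length inside any ball of radius $r$ is at most $cr$ [DHW12]. We are given $k$ such polygonal curves with $n$ edges in total, all of positive length. Each curve is viewed as a complex.

Let $f(x_1,\dots,x_k)=\min_z\max_i\|x_i-z\|$ be the radius of the smallest ball enclosing the agents. It is convex, being a partial minimum of a jointly convex function. It changes by at most $h$ when each agent moves by at most $h$.

The mean curve problem of [HR14, Section 5] asks for a motion whose cost approximates the optimal cost $\delta^*$. The mean curve is then traced by the centers of the balls. The solution given there uses approximate pairwise distances, a binary search, three further interval searches and Prim's algorithm. We use one binary search followed by Section 3.

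The scheme of simplifying the curves and counting cells by packing is from [DHW12], and simplification by arc length appears in [DHR22]. For two curves, other ways to avoid the pairwise distances are given in [CHHO25] and [BDHR26], the latter in linear time.

### 4.1 Preliminaries

Fix $0<\varepsilon\le1/4$, assume $c\ge1$, and put $N=(c/\varepsilon)^{k-1}n$.

For $\mu\in(0,\infty]$, cut each curve into ***pieces***. A piece ends at the first vertex at which its length is at least $\mu$, or at the end of the curve. The ***$\mu$-simplification*** replaces every piece by its chord. Let $h(\mu)$ be the greatest length of a piece with its last edge removed. Then $h(\mu)<\mu$.

**Lemma 4.1.** *Parameterize a piece and its chord over $[0,1]$, each at constant speed. Corresponding points are at distance at most $2h(\mu)$. Hence transferring a motion between the curves and their simplifications, in either direction, changes its cost by at most $2h(\mu)$.*

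*Proof.* Until the piece enters its last edge, both points have traveled at most $h(\mu)$ from their common start. After that, their difference is an affine function of the parameter that vanishes at $1$. ∎

Let $\mathrm{explore}(\mu)$ search the cell graph of the $\mu$-simplifications from $s$, following only edges of weight at most $\mu/\varepsilon$. It generates cells as it needs them and marks them in a lazily initialized table. (Hashing reduces the space to $O(N)$, and the time bound then holds in expectation.)

**Lemma 4.2.** *$\mathrm{explore}(\mu)$ takes $O(N)$ time.*

*Proof.* Simplifying takes $O(n)$ time, and for $\mu=\infty$ it leaves $O(1)$ cells. Let $\mu$ be finite. The cell graph has bounded degree, and the smaller cell of each edge has a vertex as one of its factors. So it suffices to show that each vertex $v$ is a factor of $O((c/\varepsilon)^{k-1})$ cells $\Psi$ with $w(\Psi)\le\mu/\varepsilon$.

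Every other factor of such a cell belongs to a chord that comes within $2\mu/\varepsilon$ of $v$. By Lemma 4.1, the corresponding piece comes within $2\mu/\varepsilon+2\mu$ of $v$. Unless it is the last piece of its curve, it therefore has length at least $\mu$ inside the ball of radius $2\mu/\varepsilon+3\mu\le5\mu/\varepsilon$ around $v$. Each curve thus has at most $1+5c/\varepsilon$ such chords. ∎

Let $\ell_1\le\dots\le\ell_n$ be the edge lengths of the input, and let $L_j=\ell_1+\dots+\ell_j$, with $L_0=0$. We search over the set
$$Z=\{0,\infty\}\cup\{\ell_1,\dots,\ell_n\}\cup\{L_1,\dots,L_n\}.$$

**Lemma 4.3.** *If $\alpha<\beta$ are consecutive in $Z$, then $h(\beta)\le2\alpha$.*

*Proof.* Let $\ell_1,\dots,\ell_j$ be the edge lengths smaller than $\beta$. They are all at most $\alpha$. Only these edges can contribute to $h(\beta)$, so $h(\beta)\le\min(\beta,L_j)$. If $L_j\le\alpha$, we are done. Otherwise, the first $i\le j$ with $L_i>\alpha$ satisfies $\beta\le L_i=L_{i-1}+\ell_i\le2\alpha$. ∎

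### 4.2 Algorithm

Call $\mu>0$ *good* if $\mathrm{explore}(\mu)$ reaches $t$, and *bad* otherwise. The value $\infty$ is good, and we declare $0$ bad.

1. Sort $Z$ and bisect it, always keeping a bad lower end and a good upper end. This yields consecutive values $\alpha<\beta$ with $\alpha$ bad and $\beta$ good. No monotonicity is needed.
2. Run steps 3 and 4 of Section 3.1 on the subgraph found by $\mathrm{explore}(\beta)$. Transfer the resulting motion to the input curves, and report it in arc length coordinates, where it is piecewise linear.

### 4.3 Correctness and Running Time

The explored subgraph contains every $st$ path whose weights are all at most $\beta/\varepsilon$, and such a path exists. It therefore has the same bottleneck value as the full cell graph. By Lemma 3.1, step 2 finds an optimal motion for the $\beta$-simplifications. By Lemmas 4.1 and 4.3, the returned motion has cost at most
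$$\delta^*+4h(\beta)\le\delta^*+8\alpha.$$

If $\alpha=0$, this is optimal. Otherwise, since $\alpha$ is bad, Lemma 3.1 shows that every motion on the $\alpha$-simplifications costs more than $\alpha/\varepsilon$. Lemma 4.1 then gives $\delta^*\ge\alpha/\varepsilon-2\alpha\ge\alpha/(2\varepsilon)$. The returned cost is thus at most $(1+16\varepsilon)\delta^*$.

The algorithm sorts $O(n)$ numbers, calls $\mathrm{explore}$ $O(\log n)$ times, and spends $O(N)$ time in step 2. Replacing $\varepsilon$ by $\varepsilon/16$ gives the following.

**Theorem 4.4.** *Given $k$ polygonal $c$-packed curves with $n$ edges in total, and $0<\varepsilon\le1$, a motion of cost at most $(1+\varepsilon)\delta^*$ can be computed in $O((c/\varepsilon)^{k-1}n\log n)$ time.*

## 5 Conclusions

Lemma 3.1 uses nothing about the configuration space beyond $(\ast)$. It therefore applies unchanged to any finite connected polyhedral complex. The product structure serves only to list the cells and to bound the size of the graph.

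**Monotonicity.** The cut argument relies on the agents being free to move backwards. It does not address the separate result of [HR14] on monotone motions in directed acyclic graphs. It would be interesting to find an equally short certificate of optimality in that setting.

## References

[AG95] H. Alt and M. Godau. Computing the Fréchet distance between two polygonal curves. *Internat. J. Comput. Geom. Appl.* 5:75–91, 1995.

[BDHR26] L. Blank, A. Driemel, S. Har-Peled and M. Richter. The quick dog jumps the log. arXiv:2607.09917, 2026.

[BFPRT73] M. Blum, R. W. Floyd, V. Pratt, R. L. Rivest and R. E. Tarjan. Time bounds for selection. *J. Comput. System Sci.* 7:448–461, 1973.

[BKN19] K. Bringmann, M. Künnemann and A. Nusser. Walking the dog fast in practice: Algorithm engineering of the Fréchet distance. *Proc. SoCG*, 2019. arXiv:1901.01504.

[BOS19] K. Buchin, T. Ophelders and B. Speckmann. SETH says: Weak Fréchet distance is faster, but only if it is continuous and in one dimension. *Proc. SODA*, 2019. arXiv:1807.08699.

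[Cam78] P. M. Camerini. The min-max spanning tree problem and some extensions. *Inform. Process. Lett.* 7:10–14, 1978.

[CHHO25] J. Conradi, I. van der Hoog, T. van der Horst and T. Ophelders. Computing the Fréchet distance when just one curve is $c$-packed: A simple almost-tight algorithm. arXiv:2508.10537, 2025.

[DHR22] A. Driemel, I. van der Hoog and E. Rotenberg. On the discrete Fréchet distance in a graph. *Proc. SoCG*, 2022.

[DHW12] A. Driemel, S. Har-Peled and C. Wenk. Approximating the Fréchet distance for realistic curves in near linear time. *Discrete Comput. Geom.* 48:94–127, 2012.

[EF70] J. Edmonds and D. R. Fulkerson. Bottleneck extrema. *J. Combin. Theory* 8:299–306, 1970.

[HR14] S. Har-Peled and B. Raichel. The Fréchet distance revisited and extended. *ACM Trans. Algorithms* 10(1), 2014. Our numbering and comparisons refer to arXiv:1202.5610.
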